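\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\PP}{\operatorname{P}}
\newcommand{\PE}{\operatorname{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\gauss}{\operatorname{N}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Xset}{\mathsf{X}}
\newcommand{\gen}{\mathcal{N}}
\newcommand{\dlim}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\plim}{\stackrel{\mathrm{P}}{\longrightarrow}}

\begin{document}

\begin{center}
{\bf\Large An invariance principle and a Lindeberg--Feller theorem for Sequential Monte Carlo methods}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
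\end{center}

\begin{abstract}
Sequential Monte Carlo (SMC) algorithms propagate $N$ interacting particles by mutation and selection. The known limit theorems for their errors give sufficient conditions, usually for a fixed model and under second moment assumptions. They do not say when the normal approximation fails, or what replaces it.

We prove an invariance principle for SMC with multinomial selection. The model, its dimension and its horizon may all depend on $N$. We assume that the estimates of the normalizing constants concentrate and that the number of selection steps is $o(N)$, and we impose no moment, mixing or smoothness condition. The error is then asymptotically distributed as an average of $N$ independent functionals of a branching tree, on every scale at which that average is tight. We deduce an explicit necessary and sufficient condition for the central limit theorem, and an explicit description of non-Gaussian limits. For a fixed model, the error has order $N^{-1/2}$ if and only if the usual asymptotic variance is finite. Every limit law is stable, and selection can change its index. For state-space models with $d$ independent coordinates, we find the exact exponential sample size at which the normal approximation becomes valid.
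\end{abstract}
\noindent{\bf Short title:} An invariance principle for SMC.

\section{Introduction}

An SMC algorithm approximates a sequence of distributions by a population of particles. The particles are moved at random and weighted, and a new population is then drawn according to the weights. Without this selection step, the output is an average of independent random variables, whose limit theory is complete \citep{gk,feller}. There are necessary and sufficient conditions for asymptotic normality, the other limit laws are classified, and the law of the summands may change with the sample size. Selection makes the particles dependent, and none of this theory applies directly.

Central limit theorems for SMC were proved by \citet{dg}, \citet{chopin} and \citet{kuensch}; see also \citet{delmoral}. \citet{dm} showed that consistency and asymptotic normality of a weighted sample are preserved by mutation and selection, under moment conditions which they believed to be nearly minimal. \citet{cl} used martingale representations to obtain a central limit theorem together with a standard error. Berry--Esseen bounds are given by \citet{dt}, and moment conditions for unbounded weights by \citet{ms}. \citet{bdd} let the horizon grow with $N$ under stability assumptions, and \citet{bcj} let the dimension grow for samplers with ergodic moves.

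All these conditions are sufficient ones. We know of no earlier necessary and sufficient condition for asymptotic normality of SMC, and of no classification of its other limit laws. The gap matters in the problems for which SMC is used. In high dimension, over long horizons, or with heavy-tailed weights, the asymptotic variance may be infinite, or may come from trajectories that the particles never visit. A theorem about a fixed model cannot detect the second situation.

The purpose of this paper is to reduce the limit theory of SMC to that of independent summands. We attach to the model a Poisson branching tree and compare the particle system with $N$ independent copies of it (Theorem~\ref{thm:inv}). The comparison holds for triangular arrays of models and for arbitrary measurable test functions. Essentially, it turns a law of large numbers for the normalizing constants into limit theorems at all scales. It yields a Lindeberg--Feller theorem (Theorem~\ref{thm:LF}), explicit infinitely divisible limits (Theorem~\ref{thm:ID}), and a classification for a fixed model (Theorem~\ref{thm:fixed}). We treat multinomial selection only.

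Branching interpretations of these models are classical \citep{cdl,delmoral}. \citet{kouritzin} compared a branching filter with a non-interacting system in order to prove a central limit theorem at a fixed horizon. Our comparison does not use a coupling, whose errors would accumulate over a long horizon. It replaces one generation at a time, as in Lindeberg's method, and bounds the total error by a quadratic variation which the same computation controls. The explicit criteria use the spinal change of measure of \citet{lpp} and \citet{bk}.

Section~\ref{sec:def} contains the definitions and Section~\ref{sec:main} the main results. Section~\ref{sec:ssm} applies them to state-space models. The inequality on which they rest is proved in Appendix~\ref{app:ineq}, and the remaining proofs are in Appendices~\ref{app:inv}--\ref{app:fixed}.

\section{Notations and Definitions}
\label{sec:def}

A \emph{model} consists of a horizon $n$, measurable spaces $\Xset_0,\dots,\Xset_n$, an initial law $M_0$, Markov kernels $M_k$ from $\Xset_{k-1}$ to $\Xset_k$, and measurable weight functions $G_k:\Xset_k\to[0,\infty)$ for $k<n$. We write $X_0,\dots,X_n$ for the Markov chain defined by the $M_k$, and put
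\[
L_k(x,dy)=G_{k-1}(x)M_k(x,dy),\qquad L_{j,k}=L_{j+1}\cdots L_k,\qquad \eta_k=M_0L_{0,k},
\]
where $L_{k,k}$ is the identity. In backward recursions, terms containing $L_{n+1}$ are zero.

The algorithm starts from $\mu_0=M_0$ and $\rho_0=1$. Given the earlier generations, the particles $\xi_k^1,\dots,\xi_k^N$ are independent with law $\mu_k$, and
\begin{equation}
\label{eq:algo}
\gamma_k=\frac{\rho_k}{N}\sum_{i=1}^N\delta_{\xi_k^i},\qquad
\rho_{k+1}=\gamma_k(G_k),\qquad
\rho_{k+1}\mu_{k+1}=\gamma_kL_{k+1}.
\end{equation}
If $\rho_{k+1}=0$, we take for $\mu_{k+1}$ any fixed law. Thus $\rho_k$ is the usual estimate of the $k$th normalizing constant.

\begin{ex}
\label{ex:cover}
Weights need not be reset after every mutation. A state may be a block of consecutive mutations, with $G_k$ the product of their incremental weights, so any deterministic resampling schedule is covered. A state may also hold several offspring of one particle. In that case $G_k$ is their mean weight, and $M_{k+1}$ begins by choosing one of them in proportion to its weight. General proposals, auxiliary weights and resample-move steps are particular choices of $M_k$ and $G_k$.
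\end{ex}

An \emph{array} is a sequence of models indexed by $N$, or by a subsequence of the integers. Every object may depend on $N$, although this is not always shown, and limits are taken as $N\to\infty$.

\begin{defi}
An array is \emph{concentrated} if $n/N\to0$ and $\max_{k\le n}|\rho_k-1|\plim0$.
\end{defi}

Multiplying the $G_k$ by positive constants does not change the particles. The second condition therefore asks that the estimates of the normalizing constants be uniformly equivalent to some deterministic numbers, which are then absorbed into the $G_k$. The usual choice is the true normalizing constants. Each $\eta_k$ is then a probability measure, and we call the model \emph{normalized}.

\begin{defi}
Given a constant $A_0$ and measurable functions $f_k:\Xset_k\to\mathbb R$, put $A_{k+1}=A_k+\gamma_k(f_k)$. The \emph{linear statistic} $S_N=A_{n+1}$ is \emph{admissible} if $N^{-1}\sum_{k=0}^nA_k^2\plim0$.
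\end{defi}

\begin{ex}
\label{ex:stat}
There are two main cases, both with $A_0=0$.

(a) Let $f_n=a_N(\varphi-c_N)$ and $f_k=0$ for $k<n$. Then
\[
S_N=\rho_n\,a_N\Big\{N^{-1}\sum_{i=1}^N\varphi(\xi_n^i)-c_N\Big\}.
\]
This statistic is admissible for every $\varphi$, $a_N$ and $c_N$. In a concentrated array the factor $\rho_n$ does not affect limit laws. For a self-normalized average with terminal weight $G$, take $f_n=a_NG(\varphi-c_N)$.

(b) Let $f_k=a_N(G_k-1)$ for $k<n$ and $f_n=0$. Then $A_k=a_N(\rho_k-1)$ for $k\le n$, and $S_N=a_N(\rho_n-1)$. In a concentrated array this statistic is admissible as soon as $na_N^2=O(N)$.
\end{ex}

\begin{defi}
The \emph{tree} of a model has one root, with law $M_0$. Each individual $x$ of generation $k<n$ has, independently, a Poisson number of children with mean $G_k(x)$, placed independently according to $M_{k+1}(x,\cdot)$. Let $\gen_k$ be the counting measure of generation $k$. The \emph{independent version} of $S_N$ is
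\[
\widetilde S_N=A_0+\frac1N\sum_{i=1}^NT_i ,
\]
where $T_1,T_2,\dots$ are independent copies of $T=\sum_{k=0}^n\gen_k(f_k)$.
\end{defi}

The tree is finite, so $T$ is always defined, and $\gen_k$ has mean measure $\eta_k$.

\section{Main results}
\label{sec:main}

\subsection{The invariance principle}

\begin{thm}
\label{thm:inv}
Let $S_N$ be an admissible linear statistic of a concentrated array.
\begin{itemize}
\item[(i)] If $\{\widetilde S_N\}$ is tight, then the L\'evy distance between the laws of $S_N$ and $\widetilde S_N$ tends to zero.
\item[(ii)] If the horizons are bounded, then $\{S_N\}$ is tight if and only if $\{\widetilde S_N\}$ is tight.
\end{itemize}
\end{thm}

Every limit theorem for the independent sums $\widetilde S_N$ is therefore a limit theorem for the algorithm. For bounded horizons the converse holds as well, and every limit law of $S_N$ is infinitely divisible. Admissible statistics form a vector space, so joint limits follow by the Cram\'er--Wold device. We do not know whether (ii) holds for unbounded horizons. The next two theorems do not need it.

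\begin{rem}
Neither part of the concentration assumption can be dropped.

First take $n=N$, $G_k=1$, identity kernels, $M_0$ uniform on $\{-1,1\}$, and $S_N=\gamma_n(f_n)$ with $f_n(x)=x$. Then $\rho_k=1$, $|S_N|\le1$, and the variance of $S_N$ tends to $1-\rme^{-1}$. The variance of $\widetilde S_N$ tends to $1$, so $\{\widetilde S_N\}$ is tight and its limit points are infinitely divisible. A bounded nondegenerate law is not infinitely divisible.

Next take $n=1$. Let $G_0(X_0)$ equal $N$ with probability $1/N$ and $0$ otherwise, let $X_1$ be an independent fair sign, and let $S_N=\gamma_1(f_1)$ with $f_1(x)=N^{1/2}x$. Then $S_N\dlim PZ$ and $\widetilde S_N\dlim P^{1/2}Z$, where $P$ is Poisson with mean $1$ and $Z$ is an independent standard normal variable.
\end{rem}

\subsection{Gaussian limits}

For the rest of this section the models are normalized and the statistics are \emph{centered}: $A_0=0$, $f_k\in\mathsf L^1(\eta_k)$ and $\eta_k(f_k)=0$. Define, $\eta_k$-almost everywhere,
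\begin{equation}
\label{eq:h}
h_k=f_k+L_{k+1}h_{k+1},\qquad\text{and put}\qquad \sigma^2=\sum_{k=0}^n\eta_k(h_k^2).
\end{equation}
In Example~\ref{ex:stat}, with $a_N=1$ and $c_N=\eta_n(\varphi)$, we have $h_k=L_{k,n}\{\varphi-\eta_n(\varphi)\}$ in case (a) and $h_k=L_{k,n}1-1$ in case (b). In both cases $\sigma^2$ is the usual asymptotic variance \citep[Chapter~9]{delmoral}.

The criteria below use the following construction. Let $q=(q_k)$ be nonnegative functions with $0<|q|<\infty$, where $|q|=\sum_k\eta_k(q_k)$. Put
\begin{equation}
\label{eq:w}
w_j=\sum_{k=j}^nL_{j,k}q_k .
\end{equation}
This is the expected sum of $q$ over an individual of generation $j$ and its descendants. The \emph{spine law} $\PP^q$ is the law of a path $(X_0,\dots,X_K)$ of random length, given by
\begin{equation}
\label{eq:spine}
\PE^q F(K,X_{0:K})=\frac1{|q|}\sum_{k=0}^n\PE\Big[F(k,X_{0:k})\,q_k(X_k)\prod_{j<k}G_j(X_j)\Big].
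\end{equation}
We write $U=\sum_{j=0}^Kw_j(X_j)$.

\begin{thm}
\label{thm:LF}
Let $S_N$ be a centered statistic of a concentrated, normalized array. Assume that $0<\sigma^2<\infty$ for each $N$ and that $N^{1/2}S_N/\sigma$ is admissible. Let $q_k=h_k^2/(N\sigma^2)$. Then $N^{1/2}S_N/\sigma\dlim\gauss(0,1)$ if and only if
\begin{equation}
\label{eq:L}
\PP^q(U>\epsilon)\to0\qquad\text{for every }\epsilon>0 .
\end{equation}
If instead $\PP^q(U\le C)\to0$ for every $C$, then $N^{1/2}S_N/\sigma\plim0$.
\end{thm}

Admissibility is automatic in Example~\ref{ex:stat}(a). It holds in Example~\ref{ex:stat}(b) if $\sigma^2/n$ is bounded away from zero.

Condition \eqref{eq:L} involves only the model. With $W_j=\sum_{l\ge j}L_{j,l}(h_l^2)$, it reads
\[
\frac1{\sigma^2}\sum_{k=0}^n\PE\Big[h_k^2(X_k)\prod_{j<k}G_j(X_j)\;\1\Big\{\sum_{j=0}^kW_j(X_j)>\epsilon N\sigma^2\Big\}\Big]\to0 .
\]
For $n=0$ this is Lindeberg's condition. In general it requires more than the smallness of each particle: the variance carried by its ancestors, summed along its whole ancestral line, must also be small.

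\subsection{Non-Gaussian limits}

When large contributions do not occur in related groups, the limit law can be read off from the laws of the $h_k$.

\begin{thm}
\label{thm:ID}
Let $S_N$ be a centered admissible statistic of a concentrated, normalized array. Let $q_k=\min(|h_k|/N,\,h_k^2/N^2)$. Assume that $|q|>0$, that $N|q|$ is bounded, and that
\[
V=\frac1N\Big|\sum_{j<K}h_j(X_j)\Big|+\sum_{j<K}(w_j-q_j)(X_j)
\]
tends to zero in $\PP^q$-probability. Then $\{S_N\}$ is tight and, for every real $t$,
\begin{equation}
\label{eq:ID}
\PE\rme^{\rmi tS_N}-\exp\Big\{N\sum_{k=0}^n\eta_k\big(\rme^{\rmi th_k/N}-1-\rmi th_k/N\big)\Big\}\to0 .
\end{equation}
\end{thm}

The exponential in \eqref{eq:ID} is the characteristic function of $N^{-1}\sum_k\sum_{x\in\Pi_k}h_k(x)$, where the $\Pi_k$ are independent Poisson samples with intensities $N\eta_k$. Regularly varying tails of index in $(1,2)$ therefore lead to the familiar stable laws.

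\begin{rem}
Suppose that the model is fixed, that $M_k(x,\cdot)\le C\eta_k$ for all $x$ and $k\ge1$, and that the $f_k$ are fixed functions multiplied by $a_N=o(N)$. If $N|q|$ is bounded, the condition on $V$ holds. Indeed, given $K=k\ge1$, the law of $X_{0:k-1}$ has density $M_kq_k(X_{k-1})/\eta_k(q_k)\le C$ with respect to a fixed probability measure. Moreover $h_j/N$ and $w_j-q_j\le C|q|\sum_{l>j}L_{j,l}1$ tend to zero almost everywhere.
\end{rem}

For a fixed model we obtain a classification with no further assumption.

\begin{thm}
\label{thm:fixed}
Fix a normalized model. Let $\Delta_N$ be either $N^{-1}\sum_i\varphi(\xi_n^i)-\eta_n(\varphi)$, with $\varphi\in\mathsf L^1(\eta_n)$, or $\rho_n-1$. Let $T$ and $\sigma^2\in[0,\infty]$ correspond to the centered statistic of Example~\ref{ex:stat} with $a_N=1$, and assume that $\sigma^2>0$.
\begin{itemize}
\item[(i)] The sequence $\{N^{1/2}\Delta_N\}$ is tight if and only if $\sigma^2<\infty$. In that case $N^{1/2}\Delta_N\dlim\gauss(0,\sigma^2)$.
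\item[(ii)] For any $a_N>0$, the sequence $a_N\Delta_N$ converges in distribution if and only if $a_NN^{-1}\sum_{i\le N}T_i$ does, and the limits coincide. In particular, every nondegenerate limit is stable.
\end{itemize}
\end{thm}

The sufficiency in (i) is essentially the known central limit theorem \citep{chopin,dm,cl}. Part (i) shows that finiteness of this single number is the minimal assumption. In (ii), the tree cannot in general be replaced by anything simpler, as the next example shows.

\begin{ex}[Selection changes the index]
Let $n=1$, $\PP(X_0>x)=x^{-4}$ for $x\ge1$, and $G_0(x)=3x/4$. Let $X_1=\pm X_0^2$ with a fair sign, and $\varphi(y)=y$. Since $\eta_1(|\varphi|>s)=s^{-3/2}$ for $s\ge1$, exact independent sampling from $\eta_1$ has an error of order $N^{-1/3}$. Importance sampling without selection has summands $\pm3X_0^3/4$ and an error of order $N^{-1/4}$.

For SMC, $T$ is $X_0^2$ times the sum of a Poisson number of fair signs, the mean of this number being $3X_0/4$. Let $Z_x$ be that sum divided by its standard deviation when $X_0=x$. The substitution $x=s^{2/5}r$ gives
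\[
s^{8/5}\PP(|T|>s)=\int_{s^{-2/5}}^\infty4r^{-5}\,\PP\big(|Z_{s^{2/5}r}|>(4/3)^{1/2}r^{-5/2}\big)\,dr .
\]
By Chebyshev's inequality the integrand is at most $4\min(1,r^{-5})$. Since $Z_x\dlim\gauss(0,1)$ as $x\to\infty$, the integral has a finite positive limit. By Theorem~\ref{thm:fixed}, $N^{3/8}\Delta_N$ converges to a symmetric stable law of index $8/5$. Here SMC converges faster than exact sampling from the target.
\end{ex}

\section{An application to state-space models}
\label{sec:ssm}

For the bootstrap filter, $M_k$ is the transition kernel of the hidden state and $G_k$ is proportional to the likelihood of the observation $Y_k$. We normalize the model. Then $\eta_k$ is the predictive distribution, and $\rho_n$ is the ratio of the estimated likelihood of $Y_{0:n-1}$ to the true one. For $j<m$, the function $b_{j,m}=L_{j,m}1$ is the density, with respect to $\eta_j$, of the law of the $j$th state given $Y_{0:m-1}$. In this section $\sigma^2=\sum_{k<n}\{\eta_k(b_{k,n}^2)-1\}$ is the asymptotic variance of $\rho_n$.

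\begin{ex}[Long horizons without forgetting]
Assume that $b_{j,m}\le B$ for a constant $B\ge1$, that $\sigma^2/n$ is bounded away from zero, and that $n\log(n+1)=o(N)$. The filter need not forget its initial condition. By \eqref{eq:algo},
\[
\rho_m-1=\sum_{j<m}\frac{\rho_j}N\sum_{i=1}^N\{b_{j,m}(\xi_j^i)-\mu_j(b_{j,m})\}.
\]
Stop this martingale when $\rho_j$ first exceeds $2$. Azuma's inequality and a union bound give, for $\delta\le1$,
\[
\PP\Big(\max_{m\le n}|\rho_m-1|>\delta\Big)\le2n\exp\{-\delta^2N/(8B^2n)\}\to0 .
\]
Moreover $U\le n(n+1)B^3/(N\sigma^2)\to0$. Theorem~\ref{thm:LF} gives $N^{1/2}(\rho_n-1)/\sigma\dlim\gauss(0,1)$.
\end{ex}

We now turn to high dimension, where the number of particles must grow exponentially \citep{bbl,cd}. Fix $n\ge1$ and a state-space model whose likelihood lies between two positive constants. Take $d$ independent copies of it, with data generated from the model. Run the bootstrap filter on the product with $N=\lceil\rme^{\alpha d}\rceil$ particles.

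In the following definitions, $\eta_j$, $L_{j,k}$ and $b_{j,m}$ refer to one coordinate, and $\mathbb E$ is the expectation over its data. Put $R_k=\mathbb E\log\eta_k(b_{k,n}^2)$ for $k<n$. We assume that $R_k$ has a unique maximizer $k_*$ and that $R_{k_*}>0$. For $j\le k_*$, the function
\[
c_j=L_{j,k_*}(b_{k_*,n}^2)\big/\eta_{k_*}(b_{k_*,n}^2)
\]
is a probability density with respect to $\eta_j$. Define
\[
\alpha_1=\max_{j<m\le n}\mathbb E\,\eta_j(b_{j,m}\log b_{j,m}),\qquad
\alpha_2=\max_{j\le k_*}\mathbb E\,\eta_j(c_j\log c_j).
\]

\begin{thm}
\label{thm:dim}
We have $\alpha_1\le R_{k_*}<\alpha_2$. Let $\alpha>\alpha_1$, and let $\rho_n$ and $\sigma^2$ refer to the product model. For almost all data, as $d\to\infty$, we have $\rho_n\plim1$, $d^{-1}\log\sigma^2\to R_{k_*}$, and
\[
\frac{N^{1/2}(\rho_n-1)}{\sigma}\dlim
\begin{cases}
\gauss(0,1)&\text{if }\alpha>\alpha_2,\\
0&\text{if }\alpha<\alpha_2 .
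\end{cases}
\]
\end{thm}

In the nonempty range $R_{k_*}<\alpha<\alpha_2$, the nominal variance $\sigma^2/N$ is exponentially small, and yet the normal approximation fails. For $n=1$ there is no selection, and the thresholds are those known for sums of independent random exponentials \citep{bkl,bbm}.

\begin{proof}
The quantity $\mathbb E\,\eta_j(b_{j,m}\log b_{j,m})$ is the conditional mutual information between the $j$th state and $Y_{j:m-1}$ given $Y_{0:j-1}$. It increases with $m$, and at $m=n$ it is at most $R_j$ by Jensen's inequality. Hence $\alpha_1\le R_{k_*}$. Write $b=b_{k_*,n}$, $\eta=\eta_{k_*}$ and $\nu=c_{k_*}\eta$. Jensen's inequality gives $\nu(\log b)\ge-\log\nu(1/b)=\log\eta(b^2)$, strictly unless $b=1$ almost everywhere. Since $\nu(\log c_{k_*})=2\nu(\log b)-\log\eta(b^2)$ and $R_{k_*}>0$, we get $\alpha_2>R_{k_*}$.

Let $\bar\eta_j$, $\bar b_{j,m}$ and $\bar c_j$ be the products over the $d$ coordinates. The logarithms of $b_{j,m}$ and $c_j$ are uniformly bounded. By the strong law for the data and Chebyshev's inequality, for almost all data,
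\begin{equation}
\label{eq:lln}
d^{-1}\log\bar b_{j,m}\to\mathbb E\,\eta_j(b_{j,m}\log b_{j,m}),\qquad
d^{-1}\log\bar c_j\to\mathbb E\,\eta_j(c_j\log c_j),
\end{equation}
in probability under $\bar b_{j,m}\bar\eta_j$ and $\bar c_j\bar\eta_j$ respectively. Also $d^{-1}\log\bar\eta_k(\bar b_{k,n}^2)\to R_k$. Fix such data.

We show by induction that $\rho_m\plim1$. Suppose that this holds at all earlier times. At horizon $m-1$, the statistic $\rho_m-1$ has $A_0=-1$, $f_{m-1}=G_{m-1}$ and all other $f_k$ zero, so it is admissible. Apply Lemma~\ref{lem:spine} below with $q_k=\lambda f_k/N$, where $\lambda>0$. Then $w_j=\lambda\bar b_{j,m}/N$, and $X_j$ has law $\bar b_{j,m}\bar\eta_j$ under $\PP^q$. Since $\alpha>\alpha_1$, \eqref{eq:lln} shows that $U\to0$ in probability. Hence $N(1-\PE\rme^{-\lambda T/N})\to\lambda$, so $\widetilde S_N\plim0$, and Theorem~\ref{thm:inv} gives $\rho_m\plim1$. The array is therefore concentrated.

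Now let $h_k=\bar b_{k,n}-1$ for $k<n$ and $h_n=0$, and take $q$ as in Theorem~\ref{thm:LF}. We have $\sigma^2\sim\bar\eta_{k_*}(\bar b_{k_*,n}^2)\to\infty$. This gives admissibility, the limit of $d^{-1}\log\sigma^2$, and $\PP^q(K=k_*)\to1$. Moreover $\bar\eta_{k_*}(|h_{k_*}^2-\bar b_{k_*,n}^2|)\le3$. It follows that, for $j\le k_*$,
\[
\bar\eta_j(|Nw_j-\bar c_j|)\to0 .
\]
By \eqref{eq:spine}, $\PP^q(K\ge j,\,X_j\in dx)=Nw_j(x)\bar\eta_j(dx)$. Thus the law of $X_j$ is within $o(1)$ of $\bar c_j\bar\eta_j$ in total variation, and $Nw_j(X_j)/\bar c_j(X_j)\to1$ in probability. By \eqref{eq:lln}, $d^{-1}\log U\to\alpha_2-\alpha$ in $\PP^q$-probability. Theorem~\ref{thm:LF} completes the proof.
\end{proof}

\appendix

\section{An inequality for characteristic functions}
\label{app:ineq}

In this appendix $N$, the model and the statistic are fixed. The letters $c$ and $C$ denote positive absolute constants, and $C_m$ denotes a constant depending only on the integer $m\ge1$.

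Call \emph{exponent} a function of the form
\[
\psi(t)=-\rmi at+\int(1-\rme^{\rmi ty})\Lambda(dy),
\]
with $a$ real and $\Lambda$ a finite measure. Exponents form a convex cone. They are continuous and satisfy $\psi(0)=0$, $\re\psi\ge0$ and $|\psi(-t)|=|\psi(t)|$. The function $\rme^{-\psi}$ is a characteristic function, so $1-\rme^{-\psi}$ is again an exponent. Put
\[
\|\psi\|=\sup_{0\le t\le1}|\psi(t)|,\qquad
\chi(\psi)=\int_0^1(1-\re\rme^{-\psi(t)})\,dt,\qquad
\beta(\psi)=\int_0^1\rme^{-2\re\psi(t)}\,dt .
\]
Note that $0\le\chi\le2$ and $0\le\beta\le1$.

\begin{lem}
\label{lem:exp}
Let $\psi$ be an exponent and $u=1-\rme^{-\psi}$.
\begin{itemize}
\item[(i)] If $|t|\le m$, then $|\psi(t)|\le m^2\|\psi\|$.
\item[(ii)] We have $|u|^2\le2\re u$ and $1\wedge\|\psi\|\le36(\int_0^1|u|^2dt)^{1/2}$.
\item[(iii)] There is an absolute constant $c_0>0$ such that $\|\psi\|>1$ implies $\chi(\psi)\ge c_0$.
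\end{itemize}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
|\psi(s)+\psi(t)-\psi(s+t)|=\Big|\int(1-\rme^{\rmi sy})(1-\rme^{\rmi ty})\Lambda(dy)\Big|\le2\{\re\psi(s)\re\psi(t)\}^{1/2}.
\]
Hence $|\psi|^{1/2}$ is subadditive, which gives (i).

The first inequality in (ii) restates $|1-u|\le1$. For $t\in[0,1]$, integrate $|u(t)|^{1/2}\le|u(s)|^{1/2}+|u(t-s)|^{1/2}$ over $s\in[0,1]$. This gives $\|u\|\le9(\int_0^1|u|^{1/2})^2\le9(\int_0^1|u|^2)^{1/2}$. By continuity, $|\psi|$ takes the value $1\wedge\|\psi\|$ in $[0,1]$. Since $|1-\rme^{-z}|\ge|z|/4$ for $|z|\le1$, we get $1\wedge\|\psi\|\le4\|u\|$.

For (iii), let $Y$ have characteristic function $\rme^{-\psi}$, so that $\chi(\psi)=\PE(1-Y^{-1}\sin Y)$. For $t\in[0,1]$ we have $1-\cos ty\le C(1-y^{-1}\sin y)$, and so $1-\re\rme^{-\psi(t)}\le C\chi(\psi)$. Choose $t$ with $|\psi(t)|=1$. The function $1-\re\rme^{-z}$ has a positive minimum on $\{|z|=1,\ \re z\ge0\}$.
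\end{proof}

The next lemma treats one generation. Let $\mu$ be a probability measure, let $v(x,\cdot)$ be a measurable family of exponents, and put $u=1-\rme^{-v}$. Let $A$ be real, let $|\rho-1|\le\delta\le1/2$, and let $\xi^1,\dots,\xi^N$ be independent with law $\mu$. Define the exponents
\[
\Psi(t)=-\rmi tA+N\rho\,\mu\{u(\cdot,t)\},\qquad
\Psi'(t)=-\rmi tA+\rho\sum_{i=1}^Nv(\xi^i,t).
\]
Let $B=\{x:\|v(x,\cdot)\|>3+2/c_0\}$, let $\mu^\circ$ be the restriction of $\mu$ to the complement of $B$, and let $\Gamma$ be the event that no $\xi^i$ lies in $B$. Put
\[
p=N\rho\,\mu(B),\qquad s=N\mu^\circ(\|v\|^2),\qquad r=\delta(p+s)+(1+A^2)/N .
\]

\begin{lem}
\label{lem:step}
If $\|\Psi\|\le1$, then $p+s\le C$, $\PP(\Gamma^c)\le2p$, and
\begin{align}
\big|\PE[\rme^{-\Psi'(t)}\1_\Gamma]-\rme^{-\Psi(t)}\big|&\le3p+C_mr\qquad(|t|\le m),\label{eq:s1}\\
\PE[\chi(\Psi')\1_\Gamma]-\chi(\Psi)&\le-cp+Cr,\label{eq:s2}\\
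\PE[\beta(\Psi')\1_\Gamma]-\beta(\Psi)&\ge cs-p-Cr.\label{eq:s3}
\end{align}
\end{lem}

\begin{proof}
We have $\PP(\Gamma^c)\le N\mu(B)\le2p$. Since $\chi(v)=\int_0^1\re u\,dt$, Lemma~\ref{lem:exp}(iii) gives $c_0p\le\int_0^1\re\Psi\,dt\le1$. Lemma~\ref{lem:exp}(ii) and the definition of $B$ give
\begin{equation}
\label{eq:sbound}
s\le C\int_0^1N\rho\,\mu^\circ(|u|^2)\,dt\le C\int_0^1\re\Psi\,dt\le C .
\end{equation}
Put $\Psi^\circ(t)=-\rmi tA+N\rho\,\mu^\circ(u)$. This is an exponent, and $|\Psi-\Psi^\circ|\le2p$ everywhere.

We use three elementary inequalities. For $\re z\ge0$ and $\re z'\ge0$,
\begin{equation}
\label{eq:elem}
|\rme^{-z}-\rme^{-z'}|\le|z-z'|,\qquad
|1-\rme^{-\rho z}-\rho(1-\rme^{-z})|\le\delta|z|^2 .
\end{equation}
The second holds because the derivative $\rho(\rme^{-\rho z}-\rme^{-z})$ has modulus at most $\rho\delta|z|$. If $|1-z/N|\le1$, then also
\begin{equation}
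\label{eq:elem2}
|(1-z/N)^N-\rme^{-z}|\le N|1-z/N-\rme^{-z/N}|\le|z|^2/(2N).
\end{equation}

Let $|t|\le m$. By independence,
\[
\PE[\rme^{-\Psi'(t)}\1_\Gamma]=\rme^{\rmi tA}(1-z/N)^N,\qquad z=N\mu(B)+N\mu^\circ(1-\rme^{-\rho v}).
\]
Put $z_0=p+N\rho\,\mu^\circ(u)=p+\Psi^\circ(t)+\rmi tA$. By \eqref{eq:elem} and Lemma~\ref{lem:exp}(i),
\[
|z-z_0|\le\delta(2p+m^4s),\qquad |z_0|\le3p+m^2+m|A| .
\]
Both $z$ and $z_0$ have nonnegative real part, and $|1-z/N|\le1$. Therefore
\begin{equation}
\label{eq:core}
\big|\PE[\rme^{-\Psi'(t)}\1_\Gamma]-\rme^{-p-\Psi^\circ(t)}\big|\le C_mr .
\end{equation}
Since $|p+\Psi^\circ-\Psi|\le3p$, this proves \eqref{eq:s1}.

Using \eqref{eq:core} at $t=0$ and on $[0,1]$, we get $\PE[\chi(\Psi')\1_\Gamma]\le\rme^{-p}\chi(\Psi^\circ)+Cr$. This is \eqref{eq:s2} if $p=0$. Otherwise let $\mu_B$ be $\mu$ conditioned on $B$, and expand
\[
\rme^{-\Psi}=\sum_{l\ge0}\frac{\rme^{-p}p^l}{l!}\,\rme^{-\Psi^\circ}\{\mu_B(\rme^{-v})\}^l .
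\]
This is a mixture of characteristic functions, each of which contributes nonnegatively to $\chi(\Psi)$. Keeping the terms $l=0$ and $l=1$ gives
\[
\chi(\Psi)\ge\rme^{-p}\chi(\Psi^\circ)+p\,\rme^{-p}\mu_B\{\chi(\Psi^\circ+v)\}.
\]
On $B$ we have $\|\Psi^\circ+v\|\ge\|v\|-1-2p>1$. The last term is thus at least $c_0\rme^{-1/c_0}p$, which proves \eqref{eq:s2}.

Finally, let $t\in[0,1]$ and repeat the proof of \eqref{eq:core} with $2\re v$ in place of $v$ and $0$ in place of $A$. Since $1-\rme^{-2\re v}=2\re u-|u|^2$, the number $z_0$ becomes
\[
z_0'=p+2\re\Psi^\circ-N\rho\,\mu^\circ(|u|^2)\in[0,p+2],
\]
and we obtain $\PE[\rme^{-2\re\Psi'}\1_\Gamma]\ge\rme^{-z_0'}-Cr$. As $\re\Psi^\circ\le\re\Psi\le1$,
\[
\rme^{-z_0'}\ge\rme^{-2\re\Psi}\{1-p+N\rho\,\mu^\circ(|u|^2)\}\ge\rme^{-2\re\Psi}-p+\rme^{-2}N\rho\,\mu^\circ(|u|^2).
\]
Integrating over $t$ and using the first inequality in \eqref{eq:sbound} proves \eqref{eq:s3}.
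\end{proof}

We return to the algorithm. Define exponents by the backward recursion
\begin{equation}
\label{eq:v}
v_k(\cdot,t)=-\rmi tf_k/N+L_{k+1}u_{k+1}(\cdot,t),\qquad u_k=1-\rme^{-v_k}.
\end{equation}
By the exponential formula for Poisson processes, $\rme^{-v_k(x,\cdot)}$ is the characteristic function of the sum of $f/N$ over the subtree of an individual $x$ of generation $k$. Put
\[
\Psi_k(t)=-\rmi tA_k+N\rho_k\,\mu_k\{u_k(\cdot,t)\}\quad(k\le n),\qquad \Psi_{n+1}(t)=-\rmi tS_N .
\]
Then $\Psi_k$ is determined by the generations before $k$. By \eqref{eq:algo} and \eqref{eq:v},
\[
\Psi_{k+1}(t)=-\rmi tA_k+\rho_k\sum_{i=1}^Nv_k(\xi_k^i,t).
\]
Given those generations, $(\Psi_k,\Psi_{k+1})$ is therefore a pair $(\Psi,\Psi')$ of the kind considered above. The exponent $\Psi_0$ is deterministic, and $\rme^{-\Psi_0}$ is the characteristic function of $A_0+N^{-1}\sum_{i\le P}T_i$, where $P$ is an independent Poisson variable with mean $N$.

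\begin{prop}
\label{prop:key}
There is an absolute constant $\delta_0>0$ with the following property. Let $(n+1)/N\le\delta\le\delta_0$, and let $\Omega_\delta$ be the event that $\max_{k\le n}|\rho_k-1|>\delta$ or $\sum_{k\le n}A_k^2>\delta N$. Then, for $|t|\le m$,
\[
\big|\PE\rme^{\rmi tS_N}-\rme^{-\Psi_0(t)}\big|\le C\chi(\Psi_0)+C_m\delta+2\PP(\Omega_\delta).
\]
\end{prop}

It is important that the constant multiplying $\chi(\Psi_0)$ does not depend on $m$.

\begin{proof}
Write $\Gamma_k,p_k,s_k,r_k$ for the objects of Lemma~\ref{lem:step} at generation $k$. Define indicators by $I_0=1$ and, for $0\le k\le n$,
\[
J_k=I_k\,\1\Big\{|\rho_k-1|\le\delta,\ \sum_{j\le k}A_j^2\le\delta N,\ \|\Psi_k\|\le1\Big\},\qquad I_{k+1}=J_k\1_{\Gamma_k}.
\]
Put $D_k=I_k-J_k$. Then $J_k$ is determined by the generations before $k$, and
\begin{equation}
\label{eq:partition}
I_{n+1}+\sum_{k\le n}D_k+\sum_{k\le n}J_k\1_{\Gamma_k^c}=1 .
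\end{equation}
For any bounded functional $\Theta$ of an exponent, telescoping gives
\begin{multline}
\label{eq:tele}
\PE[I_{n+1}\Theta(\Psi_{n+1})]+\sum_{k\le n}\PE[D_k\Theta(\Psi_k)]-\Theta(\Psi_0)\\
=\sum_{k\le n}\PE\big[J_k\{\Theta(\Psi_{k+1})\1_{\Gamma_k}-\Theta(\Psi_k)\}\big].
\end{multline}
Lemma~\ref{lem:step} applies conditionally on $\{J_k=1\}$. Let $\bar p=\sum_k\PE[J_kp_k]$, and define $\bar s$ and $\bar r$ in the same way. These numbers are finite, and by the definition of $J_k$,
\begin{equation}
\label{eq:rbar}
\bar r\le\delta(\bar p+\bar s)+2\delta .
\end{equation}

Take $\Theta=\chi$ and then $\Theta=\beta$ in \eqref{eq:tele}. By \eqref{eq:s2}, \eqref{eq:s3} and \eqref{eq:partition},
\begin{equation}
\label{eq:boot}
c\bar p+\sum_k\PE[D_k\chi(\Psi_k)]\le\chi(\Psi_0)+C\bar r,\qquad c\bar s\le1+\bar p+C\bar r .
\end{equation}
Thus $\bar p+\bar s\le C(1+\bar r)$. Inserting this into \eqref{eq:rbar} gives $\bar r\le C\delta$, provided $\delta_0\le1/2$ is small enough. If $D_k=1$, then either $\Omega_\delta$ occurs or $\|\Psi_k\|>1$, and in the latter case $\chi(\Psi_k)\ge c_0$. The first part of \eqref{eq:boot} now yields
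\begin{equation}
\label{eq:stop}
\bar p\le C\{\chi(\Psi_0)+\delta\},\qquad \sum_k\PE D_k\le\PP(\Omega_\delta)+C\{\chi(\Psi_0)+\delta\}.
\end{equation}

Finally take $\Theta(\psi)=\rme^{-\psi(t)}$. By \eqref{eq:s1},
\[
\big|\PE[I_{n+1}\rme^{\rmi tS_N}]-\rme^{-\Psi_0(t)}\big|\le\sum_k\PE D_k+3\bar p+C_m\bar r .
\]
By \eqref{eq:partition}, $1-\PE I_{n+1}\le\sum_k\PE D_k+2\bar p$. Adding these two bounds and using \eqref{eq:stop} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:inv}}
\label{app:inv}

\begin{lem}
\label{lem:pois}
For each $N$, let $T_1,T_2,\dots$ be independent and identically distributed. Let $A=o(N^{1/2})$ and $\rho\to1$ be deterministic, and let $P$ be an independent Poisson variable with mean $N\rho$. If $A+N^{-1}\sum_{i\le N}T_i$ converges in distribution, then $\rho A+N^{-1}\sum_{i\le P}T_i$ converges to the same limit.
\end{lem}

\begin{proof}
Let $\phi_N$ be the characteristic function of $Y_i=(T_i+A)/N$. If $\phi_N^N$ converges to a continuous function $\phi$, then $N(\phi_N-1)$ converges to a logarithm of $\phi$ \citep[Section~XVII.1, Theorem~1]{feller}. Hence the characteristic function $\exp\{N\rho(\phi_N-1)\}$ of $\sum_{i\le P}Y_i$ converges to $\phi$. The variable in the statement equals $\sum_{i\le P}Y_i-A(P-N\rho)/N$, and the last term tends to zero in $\mathsf L^2$.
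\end{proof}

\begin{proof}[Proof of (i)]
By tightness, it suffices to consider a subsequence along which $\widetilde S_N$ converges in distribution. Let $\phi$ be the limiting characteristic function. Admissibility gives $A_0=o(N^{1/2})$, so $\rme^{-\Psi_0}\to\phi$ by Lemma~\ref{lem:pois}.

Fix $t$, a number $\ell\ge1$, an integer $m\ge\ell|t|$ and $\delta\le\delta_0$. Apply Proposition~\ref{prop:key} to the statistic $S_N/\ell$ at the point $\ell t$. Its initial exponent is $\Psi_0(\cdot/\ell)$. By assumption $(n+1)/N\to0$ and $\PP(\Omega_\delta)\to0$. Therefore
\[
\limsup_N\big|\PE\rme^{\rmi tS_N}-\phi(t)\big|\le C\int_0^1\{1-\re\phi(y/\ell)\}\,dy+C_m\delta .
\]
Let $\delta\to0$ and then $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
One implication follows from (i). A sequence is tight if and only if its product with every deterministic sequence tending to zero converges to zero in probability. Such a multiplication preserves admissibility. It is therefore enough to prove that $S_N\plim0$ implies $\widetilde S_N\plim0$. Passing to subsequences, we may assume that $n$ is constant, and we argue by induction on $n$. For $n=0$ the two variables have the same law.

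Let $n\ge1$, and use $\xi_0=(\xi_0^1,\dots,\xi_0^N)$ as the roots of the $N$ trees. Condition on $\xi_0$ and suppose that $\rho_1>0$. Consider the model of horizon $n-1$ that starts from $\mu_1$ at time $1$. Then $S_N=\rho_1S_N'$, where $S_N'$ is the linear statistic of this model with constant $A_1/\rho_1$ and functions $f_1,\dots,f_n$. Its normalizing constant estimates are $\rho_k/\rho_1$ and its partial sums are $A_k/\rho_1$. The children of the $N$ roots form a Poisson process with intensity $N\rho_1\mu_1$. Conditionally, therefore,
\begin{equation}
\label{eq:cond}
\widetilde S_N=A_1+N^{-1}\sum_{i\le P}T_i' ,
\end{equation}
where $P$ is Poisson with mean $N\rho_1$ and the $T_i'$ are independent tree variables of the shorter model.

Suppose that $\PE(1\wedge|\widetilde S_N|)\ge2\epsilon>0$ along a subsequence. Then $\PE(1\wedge|\widetilde S_N|\mid\xi_0)\ge\epsilon$ with probability at least $\epsilon$. Put
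\[
\zeta_N=1\wedge\Big(|S_N|+\max_{k\le n}|\rho_k-1|+N^{-1}\sum_{k\le n}A_k^2\Big).
\]
Since $\PE\zeta_N\to0$, Markov's inequality allows us to choose, for each large $N$ in the subsequence, a value of $\xi_0$ such that
\[
\PE(1\wedge|\widetilde S_N|\mid\xi_0)\ge\epsilon\qquad\text{and}\qquad\PE(\zeta_N\mid\xi_0)\to0 .
\]
Freeze these values. Then $\rho_1\to1$ and $A_1=o(N^{1/2})$. The shorter models form a concentrated array, in which $S_N'$ is admissible and tends to zero in probability. By the induction hypothesis, $A_1/\rho_1+N^{-1}\sum_{i\le N}T_i'\plim0$. By Lemma~\ref{lem:pois}, the variable \eqref{eq:cond} tends to zero in probability, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:LF} and \ref{thm:ID}}
\label{app:LF}

Put $\omega(z)=\int_0^1\rme^{-yz}dy$, so that $1-\rme^{-z}=\omega(z)z$. For $\re z\ge0$ we have $|\omega(z)|\le1$ and $|1-\omega(z)|\le|z|/2$. For real $z\ge0$ we have $\rme^{-z}\le\omega(z)\le(1+z/2)^{-1}$.

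\begin{lem}
\label{lem:spine}
Let $q$ be as in \eqref{eq:w}--\eqref{eq:spine}, and let $H=\sum_k\gen_k(q_k)$. For every $\theta\in(0,1)$,
\[
\PE^q\rme^{-U}\le\frac{1-\PE\rme^{-H}}{|q|}\le\PE^q\max\Big\{\theta,\frac1{1+\theta U/2}\Big\}.
\]
\end{lem}

\begin{proof}
Define $z_k=q_k+L_{k+1}(1-\rme^{-z_{k+1}})$. Then $0\le z_k\le w_k$, and $\PE\rme^{-H}=M_0(\rme^{-z_0})$ by the exponential formula. Write $1-\rme^{-z_k}=\omega(z_k)z_k$ and iterate the recursion. This gives
\begin{equation}
\label{eq:unroll}
z_j(x)=\sum_{k\ge j}\PE\Big[q_k(X_k)\prod_{l=j}^{k-1}G_l(X_l)\prod_{l=j+1}^k\omega(z_l(X_l))\,\Big|\,X_j=x\Big].
\end{equation}
Hence the middle term in the statement equals $\PE^q\Pi$, where $\Pi=\prod_{l=0}^K\omega(z_l(X_l))$. The lower bound follows from $\Pi\ge\rme^{-U}$.

For the upper bound, let $\Pi_j$ be the conditional expectation of $\Pi$ under $\PP^q$ given $K\wedge j$ and $X_{0:K\wedge j}$. This is a martingale. On $\{K\ge j\}$, \eqref{eq:spine} and \eqref{eq:unroll} give
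\[
\Pi_j=\frac{z_j(X_j)}{w_j(X_j)}\prod_{l\le j}\omega(z_l(X_l))\le\frac{z_j(X_j)}{w_j(X_j)} .
\]
Let $F$ be the event that $\Pi_j\le\theta$ for some $j$. By optional stopping, $\PE^q[\Pi\1_F]\le\theta\,\PP^q(F)$. Outside $F$ we have $z_j(X_j)\ge\theta w_j(X_j)$ for all $j\le K$, and therefore $\Pi\le(1+\theta U/2)^{-1}$.
\end{proof}

We next represent $T$ as the terminal value of a martingale. Let the model be normalized and the statistic centered. Give each individual of generation $k\ge1$ an independent birth time, uniform on $(k-1,k)$, and let the root be born at time $0$. For $\tau\in[-1,n]$, let $Y_\tau$ be the sum of $h$ over the individuals born by time $\tau$, minus
\[
\sum_{k=1}^n\{(\tau-k+1)^+\wedge1\}\,\gen_{k-1}(L_kh_k).
\]
On $[k-1,k]$ this process is a compensated Poisson sum, and $M_0(h_0)=0$. Thus $Y$ is a martingale started from zero. By \eqref{eq:h}, its terminal value and quadratic variation are
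\begin{equation}
\label{eq:mart}
Y_n=T,\qquad [Y]_n=\sum_k\gen_k(h_k^2).
\end{equation}
In particular $\PE T=0$ and $\PE T^2=\PE[Y]_n=\sigma^2$, the last identities holding in $[0,\infty]$.

We use the Burkholder--Davis--Gundy inequality in the following form \citep[Chapter~VII]{dellmeyer}. Let $\Phi$ be convex and increasing on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi(2x)\le C\Phi(x)$. For any right-continuous martingale $Y$ started from zero, $\PE\Phi(\sup|Y|)$ and $\PE\Phi([Y]^{1/2})$ bound each other up to factors depending only on $\Phi$.

\begin{proof}[Proof of Theorem \ref{thm:LF}]
Put $a=\sigma N^{1/2}$. The independent version of $N^{1/2}S_N/\sigma$ is $a^{-1}\sum_{i\le N}T_i$. It has mean $0$ and variance $1$, so it is tight. By Theorem~\ref{thm:inv}(i), it suffices to prove both assertions for this sum. Let $H=\sum_k\gen_k(q_k)=[Y]_n/a^2$, and note that $|q|=1/N$.

Let $\Phi(x)=x^3/(1+x)$. For nonnegative variables $Z_N$ with $N\PE Z_N^2=1$, the following are equivalent:
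\begin{itemize}
\item[(a)] $N\PE[Z_N^2\1\{Z_N>\epsilon\}]\to0$ for every $\epsilon>0$;
\item[(b)] $N\PE\Phi(Z_N)\to0$;
\item[(c)] $N\PE(1-\rme^{-Z_N^2})\to1$.
\end{itemize}
Indeed, each says that $Z_N\to0$ in probability under the probability measure with density $NZ_N^2$.

By the classical Lindeberg--Feller theorem, $a^{-1}\sum_iT_i\dlim\gauss(0,1)$ if and only if (a) holds for $Z_N=|T|/a$. The functions $\Phi$ and $\Phi^{1/2}$ are convex and increasing, and $\Phi(2x)\le8\Phi(x)$. Doob's inequality for the submartingale $\Phi^{1/2}(|Y|/a)$ gives $\PE\Phi(\sup|Y|/a)\le4\PE\Phi(|T|/a)$. Together with the Burkholder--Davis--Gundy inequality, this yields
\[
c\,\PE\Phi(H^{1/2})\le\PE\Phi(|T|/a)\le C\,\PE\Phi(H^{1/2}).
\]
Since $N\PE H=1$, the central limit theorem is thus equivalent to $N(1-\PE\rme^{-H})\to1$. By Lemma~\ref{lem:spine} with $\theta=1/2$, this is equivalent to \eqref{eq:L}.

Suppose now that $U\to\infty$ in $\PP^q$-probability. Lemma~\ref{lem:spine}, with $\theta$ arbitrarily small, gives $N(1-\PE\rme^{-H})\to0$. Hence the sum $\Sigma$ of $N$ independent copies of $H$ tends to zero in probability. Since $\PE\Sigma=1$, it follows that $\PE\Sigma^{1/2}\to0$. Run the martingales of the $N$ trees one after another, and apply the Burkholder--Davis--Gundy inequality with $\Phi(x)=x$. We obtain $\PE|a^{-1}\sum_iT_i|\le C\PE\Sigma^{1/2}\to0$.
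\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ID}]
Fix $t$. With $u_k$ as in \eqref{eq:v}, put
\[
y_k=th_k/N,\qquad \vartheta_k=1+\rmi y_k-\rme^{\rmi y_k},\qquad d_k=u_k+\rmi y_k,\qquad z_k=L_{k+1}d_{k+1}.
\]
By \eqref{eq:h} and \eqref{eq:v}, $v_k=-\rmi y_k+z_k$. Thus $\re z_k\ge0$ and
\begin{equation}
\label{eq:d}
d_k=\vartheta_k+\rme^{\rmi y_k}\omega(z_k)\,L_{k+1}d_{k+1}.
\end{equation}
We have $|\vartheta_k|\le\kappa_tq_k$, where $\kappa_t=2\max(|t|,t^2)$. By backward induction, $|d_k|\le\kappa_tw_k$ and $|z_k|\le\kappa_t(w_k-q_k)$.

Since $M_0(h_0)=0$, we have $\Psi_0(t)=NM_0(d_0)$, and so $|\Psi_0(t)|\le\kappa_tN|q|$. The characteristic functions $(1-\Psi_0/N)^N$ of $\widetilde S_N$ are therefore equicontinuous at zero. Hence $\{\widetilde S_N\}$ is tight. By Theorem~\ref{thm:inv}(i) and \eqref{eq:elem2}, $\{S_N\}$ is tight and $\PE\rme^{\rmi tS_N}-\rme^{-\Psi_0(t)}\to0$.

Iterating \eqref{eq:d} gives
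\[
\Psi_0(t)=N\sum_{k=0}^n\PE\Big[\vartheta_k(X_k)\prod_{j<k}G_j(X_j)\prod_{j<k}\rme^{\rmi y_j(X_j)}\omega(z_j(X_j))\Big].
\]
The last product has modulus at most $1$, and it differs from $1$ by at most $|\sum_{j<k}y_j(X_j)|+\sum_{j<k}|z_j(X_j)|$. Consequently
\[
\Big|\Psi_0(t)-N\sum_k\eta_k(\vartheta_k)\Big|\le\kappa_tN|q|\;\PE^q\min(2,\kappa_tV)\to0 .
\]
Both terms on the left have nonnegative real part, so \eqref{eq:ID} follows from \eqref{eq:elem}.
\end{proof}

\section{Proof of Theorem \ref{thm:fixed}}
\label{app:fixed}

A fixed normalized model is concentrated. To see this, suppose that $\rho_k\plim1$ for $k<m$. At horizon $m-1$, the statistic $\rho_m-1=-1+\gamma_{m-1}(G_{m-1})$ is admissible. Its independent version tends to zero by the law of large numbers, so $\rho_m\plim1$ by Theorem~\ref{thm:inv}.

Write $\bar T_N=N^{-1}\sum_{i\le N}T_i$. If $a_N=O(N^{1/2})$, both statistics of Example~\ref{ex:stat} are admissible. By Theorem~\ref{thm:inv} and $\rho_n\plim1$, along any subsequence $a_N\Delta_N$ is then tight if and only if $a_N\bar T_N$ is tight, and in that case the L\'evy distance between their laws tends to zero.

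By \eqref{eq:mart}, $\PE T=0$ and $\PE T^2=\sigma^2\in(0,\infty]$. Let $\phi$ be the characteristic function of $T$. Fatou's lemma, applied to $T_1-T_2$, gives
\begin{equation}
\label{eq:fatou}
t^2\sigma^2\le\liminf_NN\{1-|\phi(tN^{-1/2})|^2\}\le\liminf_N\big\{-\log|\phi(tN^{-1/2})|^{2N}\big\},\qquad t>0 .
\end{equation}
If $\{N^{1/2}\bar T_N\}$ is tight, the right side is finite for some $t>0$, so $\sigma^2<\infty$. Conversely, if $\sigma^2<\infty$, then $N^{1/2}\bar T_N\dlim\gauss(0,\sigma^2)$. This proves (i).

For (ii), it remains to show that convergence of either sequence forces $a_N=O(N^{1/2})$. Otherwise there is a subsequence along which $a_NN^{-1/2}\to\infty$. Along it, one of $N^{1/2}\Delta_N$ and $N^{1/2}\bar T_N$ tends to zero in probability, and hence both do. Then \eqref{eq:fatou} gives $\sigma^2=0$, which was excluded. Finally, a nondegenerate limit of normalized sums of independent copies of a fixed variable is stable \citep[Section~XVII.5]{feller}. \qed

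\end{document}
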